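\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1}}}

\title{\large\textbf{A short proof of local exact controllability to constant trajectories\\ for the Navier-Stokes-Korteweg model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Tendani Soler: on the torus of dimension at most three, the compressible Navier-Stokes-Korteweg system is locally exactly controllable to a constant state at rest, in any time and from any open set. The control is explicit. It is built from a function supported in the control region that acts as the identity on the low Fourier modes, and it is applied directly to the nonlinear system on shrinking time intervals. No Carleman estimate, spectral inequality, duality argument or weighted space is used. A small variation shows that a force in the momentum equation suffices when the initial and final masses agree.
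\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

The Navier-Stokes-Korteweg system governs the density $\rho$ and the velocity $u$ of a viscous compressible fluid with capillarity \cite{DS}. On the torus $\T_L:=(\R/L\Z)^d$, with controls $(v_\rho,v_u)$ acting in an open set $\omega$, it takes the form
\begin{equation}\label{NSK}
\begin{cases}
\partial_t\rho+\dv(\rho u)=v_\rho\mathbf 1_\omega,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)-\mathcal A(\rho)u+\nabla(P(\rho))=\dv(\mathcal K(\rho))+v_u\mathbf 1_\omega,
\end{cases}
\end{equation}
where, with $D_S(u):=\frac12(\nabla u+{}^t\nabla u)$,
\begin{align*}
\mathcal A(\rho)u&:=\dv\big(2\mu(\rho)D_S(u)\big)+\nabla\big(\nu(\rho)\dv u\big),\\
\mathcal K(\rho)&:=\rho\dv\big(\kappa(\rho)\nabla\rho\big)I+\tfrac12\big(\kappa(\rho)-\rho\kappa'(\rho)\big)|\nabla\rho|^2I-\kappa(\rho)\nabla\rho\otimes\nabla\rho .
\end{align*}

\medskip
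{\bf Main results.} Our purpose is to give a simple proof of the following result, which is \cite[Theorem 1.1]{TS}.

\begin{theo}\label{main}
Let $d\in\{1,2,3\}$, let $L,T,\rho_\star>0$, and let $\omega\subset\T_L$ be open and non-empty. Suppose that
\begin{enumerate}
\item[{\bf (H1)}] $\kappa(\rho_\star)>0$, $\mu(\rho_\star)>0$ and $2\mu(\rho_\star)+\nu(\rho_\star)>0$;
\item[{\bf (H2)}] for some $\eta\in(0,\rho_\star)$, the functions $\mu,\nu$ are $\mathcal C^2$ and $P,\kappa$ are $\mathcal C^3$ on $[\rho_\star-\eta,\rho_\star+\eta]$.
\end{enumerate}
Then there is $\delta>0$ with the following property. Whenever $\|(\rho_0-\rho_\star,u_0)\|_{H^2\times H^1}\leq\delta$, one can find $(v_\rho,v_u)\in L^2(0,T;H^2)\times L^2(0,T;H^1)$ and a solution
\begin{align*}
\rho&\in\mathcal C([0,T];H^2)\cap L^2(0,T;H^3)\cap H^1(0,T;H^1),\\
u&\in\mathcal C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)
\end{align*}
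of \eqref{NSK} in $(0,T)\times\T_L$ such that $(\rho,u)_{|t=0}=(\rho_0,u_0)$, $(\rho,u)_{|t=T}=(\rho_\star,0)$ and $\inf\rho>0$.
\end{theo}

It is asked in \cite{TS} whether the control in the continuity equation can be removed. Conservation of mass is an obstruction, and our method shows in a few more lines that, locally, it is the only one.

\begin{theo}\label{force}
In Theorem \ref{main}, $\delta$ can be chosen so that one may take $v_\rho=0$ whenever $\int_{\T_L}(\rho_0-\rho_\star)=0$.
\end{theo}

The idea is as follows. Let $\Pi_N$ be the projection on the frequencies of size at most $N$. We write down a function $h_N$, supported in $\omega$ and of size $e^{CN}$, such that $\Pi_Nh_N\Pi_N=\Pi_N$. A control that removes the low frequencies of the linearized system and acts on the whole torus is easy to find. After multiplication by $h_N$, it has the same effect on these frequencies and is supported in $\omega$. The high frequencies then decay by themselves. With $N=j^3$ and a time interval of length $2j^{-2}$, this takes a state of size $\eps$ of the nonlinear system to a state of size
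\[
e^{Cj^3}\big(e^{-cj^4}\eps+\eps^2\big).
\]
So size $e^{-j^4}$ becomes size $e^{-(j+1)^4}$ when $j$ is large, and the theorem follows because $\sum j^{-2}$ converges.

\medskip
{\bf Earlier work.} The only previous proof of Theorem \ref{main} that we know of is in \cite{TS}. It establishes a global Carleman estimate for a complex heat operator, treats separately the cases in which a $2\times2$ matrix is or is not diagonalizable, transfers the estimates by duality through Sobolev spaces of negative order, and ends with a fixed point in weighted spaces. We keep the Sobolev spaces of \cite{TS} and its observation that this matrix makes the linearized system parabolic, but we use none of its results.

Alternating low-frequency control with free decay is the strategy of Lebeau and Robbiano \cite{LR}; see \cite{LZ} for systems. It usually relies on a spectral inequality (see \cite{EV} for the torus) and yields a linear result with a bound on the cost. A second iteration then handles the nonlinearity: either the source term method of Liu, Takahashi and Tucsnak \cite{LTT}, or the repeated use of linear null controls with a quadratic error, as in Alabau-Boussouira, Cannarsa and Urbani \cite{ACU}. Marbach \cite{Mar} surveys these methods. Here the two iterations are merged into one, and null controllability of the linearized system is never needed. In this respect the closest work is that of Xiang \cite{Xi} on the incompressible Navier-Stokes equations, which iterates low-frequency feedback laws built on a spectral inequality.

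Our function $h_N$ replaces the spectral inequality. Its Fourier transform is a product with prescribed zeros times a decaying multiplier. This is the classical recipe of the moment method \cite{FR}, used here in space instead of time. The multiplier comes from iterated convolutions, as in \cite[Section 1.3]{Ho}. The proof of Theorem \ref{force} is an elementary instance of algebraic solvability \cite{CL}, a route suggested in \cite{TS}.

\medskip
{\bf Cauchy theory.} We need the decay of the Fourier modes of the linearized system and the existence of small solutions. Results of this kind are well known \cite{DD,CDX}, and we prove the versions that we use.

\medskip
\noindent{\bf Outline of the article.} Section \ref{S-loc} constructs $h_N$, and Section \ref{S-strat} rewrites the system. Section \ref{S-lin} carries out one step of the control for the linearized system, and Section \ref{S-proof} iterates it on the nonlinear one. Theorem \ref{force} is proved in the Appendix.

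\begin{notation}
Dividing $x$ and $u$ by $\ell=L/2\pi$ divides $\mu,\nu,P$ by $\ell^2$ and $\kappa$ by $\ell^4$, which preserves {\bf (H1)} and {\bf (H2)}. We therefore take $L=2\pi$ and write $\T:=\T_{2\pi}$. After a translation, $[-r,r]^d\subset\omega$ for some $r\in(0,1)$.

For $k\in\Z^d$ we set $\hat f(k):=(2\pi)^{-d}\int_\T f e^{-ik\cdot x}$ and $\langle k\rangle:=(1+|k|^2)^{1/2}$. The projection $\Pi_N$ keeps the modes with $|k|_\infty\leq N$. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $d,\omega,\rho_\star,\eta$ and the functions $\mu,\nu,\kappa,P$.
\end{notation}

\section{Localization of the low frequencies}\label{S-loc}

\begin{lem}\label{loc}
For every integer $N\geq1$ there is a real function $h_N\in\mathcal C^2(\T)$, supported in $\omega$, such that
\[
\|h_N\|_{\mathcal C^2}\leq e^{CN}\qquad\text{and}\qquad \Pi_N(h_N\Pi_Nf)=\Pi_Nf\quad\text{for all }f\in L^2(\T).
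\]
\end{lem}

\begin{proof}
The identity holds as soon as $\hat h_N(0)=1$ and $\hat h_N(k)=0$ for $0<|k|_\infty\leq2N$. Taking a tensor product, it suffices to construct such a function for $d=1$, with support in $[-r,r]$.

Set $n:=2N$ and $M:=2n+4$. Let $\phi$ be $2\pi$ times the $M$-fold convolution of the uniform probability density on $[-r/M,r/M]$, extended periodically. The distribution
\[
h_N:=\prod_{l=1}^{n}\Big(1+\frac{\partial_x^2}{l^2}\Big)\phi
\]
is real and supported in $[-r,r]$. It satisfies $\hat h_N(0)=1$ and, for $k\neq0$,
\[
\hat h_N(k)=\Big(\frac{\sin(rk/M)}{rk/M}\Big)^{M}\prod_{l=1}^n\Big(1-\frac{k^2}{l^2}\Big).
\]
This vanishes for $0<|k|\leq n$. For $|k|>n$, using $M\leq4n$ and $n!\geq(n/e)^n$, we get
\[
|\hat h_N(k)|\leq\Big(\frac{M}{r|k|}\Big)^M\frac{k^{2n}}{(n!)^2}\leq\frac{(4n)^4(4e)^{2n}}{r^{M}k^4}\leq\frac{e^{CN}}{k^4}.
\]
Summing the Fourier series gives $h_N\in\mathcal C^2$ and the bound.
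\end{proof}

\section{Strategy}\label{S-strat}

We take density and momentum as unknowns, and set
\[
\rho=\rho_\star(1+a),\qquad\rho u=\rho_\star m,\qquad U:=(a,m),\qquad G:=\rho_\star^{-1}(v_\rho,v_u)\mathbf 1_\omega .
\]
Throughout, $|a|\leq\eta/\rho_\star<1$. System \eqref{NSK} becomes
\[
\partial_tU=\big(-\dv m,\ \dv\Sigma-P'(\rho)\nabla a\big)+G,
\]
where
\[
\rho_\star\Sigma=2\mu D_S(u)+\Big(\nu\dv u+\rho\kappa\Delta\rho+\tfrac12(\kappa+\rho\kappa')|\nabla\rho|^2\Big)I-\kappa\nabla\rho\otimes\nabla\rho-\rho u\otimes u .
\]
Let $W,W',W''$ stand for arbitrary components of $(a,\nabla a,m)$, and $\partial$ for any space derivative. Substituting $u=m/(1+a)$ gives
\[
\Sigma=\frac{2\mu(\rho)}{\rho}D_S(m)+\Big(\frac{\nu(\rho)}{\rho}\dv m+\rho\kappa(\rho)\Delta a\Big)I+\big\{\text{terms of the form }\psi(a)WW'\big\}.
\]
By {\bf (H2)}, all these coefficients, and also $P'(\rho)$, are $\mathcal C^2$ functions of $a$. We expand $\dv\Sigma$. We then write $P'(\rho)$ and the coefficients of the terms $\partial^2W$ in the form $\psi(a)=\psi(0)+a\int_0^1\psi'(sa)\,ds$. The result is
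\begin{equation}\label{sys}
\partial_tU=AU+F(U)+G,
\end{equation}
where
\[
AU:=\big(-\dv m,\ \mu_\star\Delta m+(\mu_\star+\nu_\star)\nabla\dv m+\kappa_\star\nabla\Delta a-p_\star\nabla a\big),
\]
\[
\mu_\star:=\frac{\mu(\rho_\star)}{\rho_\star},\qquad\nu_\star:=\frac{\nu(\rho_\star)}{\rho_\star},\qquad\kappa_\star:=\rho_\star\kappa(\rho_\star),\qquad p_\star:=P'(\rho_\star).
\]
The first component of $F(U)$ is zero, and each of the others is a finite sum of terms
\begin{equation}\label{terms}
g(a)\,Q(U),\qquad g\in\mathcal C^1\big([-\eta/\rho_\star,\eta/\rho_\star]\big),\qquad Q(U)\in\{a\,\partial^2W,\ W\partial W',\ WW',\ WW'W''\}.
\end{equation}

For $s\in\{0,1,2\}$, let $X^s:=H^{s+1}(\T;\R)\times H^s(\T;\R^d)$, with the norm
\[
\|U\|_s^2:=\sum_{k\in\Z^d}\langle k\rangle^{2s}|\hat U(k)|_k^2,\qquad|(\hat a,\hat m)|_k^2:=\langle k\rangle^2|\hat a|^2+|\hat m|^2 .
\]
Trajectories will lie in $E_\tau:=\mathcal C([0,\tau];X^1)\cap L^2(0,\tau;X^2)\cap H^1(0,\tau;X^0)$, with the norm
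\[
\|U\|_E:=\|U\|_{L^\infty(X^1)}+\|U\|_{L^2(X^2)}+\|\partial_tU\|_{L^2(X^0)}.
\]
Time norms are always taken over the interval under consideration. We will prove the following statement.

\begin{theo}\label{red}
Let $T>0$. If $\|U_0\|_1$ is small enough, there are $G\in L^2(0,T;X^1)$, supported in $\omega$, and a solution $U=(a,m)\in E_T$ of \eqref{sys} such that $U(0)=U_0$, $U(T)=0$ and $|a|\leq\eta/\rho_\star$.
\end{theo}

This implies Theorem \ref{main}. Indeed, since $d\leq3$, the product is continuous from $H^2\times H^s$ to $H^s$ for $s=1,2$, and from $H^1\times H^1$ to $L^2$. Hence $U_0:=(\rho_0/\rho_\star-1,\rho_0u_0/\rho_\star)$ is small in $X^1$ when $\delta$ is small. The control $(v_\rho,v_u):=\rho_\star G$ and the density $\rho=\rho_\star(1+a)\geq\rho_\star-\eta$ have the required properties. Finally, $(1+a)^{-1}\in\mathcal C([0,T];H^2)$, so $u=m/(1+a)$ lies in $\mathcal C([0,T];H^1)\cap L^2(H^2)$, and $\partial_tu=(\partial_tm-u\,\partial_ta)/(1+a)$ lies in $L^2(L^2)$.

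\section{Control of the linearized system}\label{S-lin}

The operator $A$ acts on the $k$-th Fourier coefficient as a matrix $A_k$. Let $S(t)$ be the Fourier multiplier $e^{tA_k}$. It commutes with $\Pi_N$, and the solution of $\partial_tU=AU+f$ with $U(0)=U_0$ is
\[
\cL(U_0,f)(t):=S(t)U_0+\int_0^tS(t-s)f(s)\,ds .
\]

\begin{lem}\label{par}
For $t\in[0,1]$, $N\geq1$ and $V\in X^1$, we have
\begin{equation}\label{decay}
\|S(t)V\|_1\leq C\|V\|_1,\qquad\text{and}\qquad\|S(t)V\|_1\leq Ce^{-cN^2t}\|V\|_1\quad\text{if }\ \Pi_NV=0 .
\end{equation}
For $\tau\in(0,1]$, the operator $\cL$ maps $X^1\times L^2(0,\tau;X^0)$ to $E_\tau$, and
\begin{equation}\label{maxreg}
\|\cL(U_0,f)\|_E\leq C_0\big(\|U_0\|_1+\|f\|_{L^2(X^0)}\big)
\end{equation}
with $C_0$ independent of $\tau$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{mode}
|e^{tA_k}z|_k\leq Ce^{-c\langle k\rangle^2t}|z|_k\qquad(k\in\Z^d,\ 0\leq t\leq1,\ z\in\mathbb C^{1+d}).
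\end{equation}
This is clear for $k=0$, since $A_0=0$. For $k\neq0$, write $(\hat a,\hat m):=e^{tA_k}z$. The part of $\hat m$ orthogonal to $k$ evolves by the factor $e^{-\mu_\star|k|^2t}$. The remaining unknown $y:=(|k|\hat a,\ ik\cdot\hat m/|k|)$ solves
\[
y'=|k|^2By+(0,p_\star y_1),\qquad B:=\begin{pmatrix}0&-1\\ \kappa_\star&-(2\mu_\star+\nu_\star)\end{pmatrix}.
\]
By {\bf (H1)}, $B$ has negative trace and positive determinant, so $|e^{sB}|\leq Ce^{-cs}$ for $s\geq0$. Duhamel's formula and Gronwall's lemma give $|y(t)|\leq Ce^{(C|p_\star|-c|k|^2)t}|y(0)|$. This proves \eqref{mode}, and \eqref{decay} follows.

Now let $U:=\cL(U_0,f)$. Fix $k$, and set $\lambda:=\langle k\rangle^2$, $\alpha(t):=|\hat U(t,k)|_k$ and $\beta(t):=|\hat f(t,k)|_k$. By \eqref{mode},
\[
\alpha(t)\leq Ce^{-c\lambda t}\alpha(0)+C\int_0^te^{-c\lambda(t-s)}\beta(s)\,ds ,
\]
so Young's convolution inequality gives
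\[
\lambda\|\alpha\|_{L^\infty}^2+\lambda^2\|\alpha\|_{L^2}^2\leq C\big(\lambda\,\alpha(0)^2+\|\beta\|_{L^2}^2\big).
\]
Summing over $k$, we see that the Fourier series of $U$ converges in $\mathcal C([0,\tau];X^1)\cap L^2(X^2)$, with the stated bound. The bound on $\partial_tU=AU+f$ follows, since $A$ is continuous from $X^2$ to $X^0$.
\end{proof}

\begin{lem}\label{onestep}
Let $j\geq2$ be an integer, $\tau:=j^{-2}$ and $U_0\in X^1$. There is $G\in L^2(0,2\tau;X^1)$, supported in $\omega$, such that
\begin{equation}\label{est}
\|G\|_{L^2(X^1)}\leq e^{Cj^3}\|U_0\|_1\qquad\text{and}\qquad\|\cL(U_0,G)(2\tau)\|_1\leq e^{Cj^3-cj^4}\|U_0\|_1 .
\end{equation}
\end{lem}

\begin{proof}
Take $N:=j^3$ and
\[
G(t):=-\frac1\tau\,h_N\,\Pi_NS(t)U_0\quad\text{for }0<t<\tau,\qquad G(t):=0\quad\text{for }\tau<t<2\tau .
\]
Multiplication by $h_N$ has norm at most $e^{CN}$ on $X^1$, so the first bound follows from \eqref{decay}. Since $S(2\tau)=S(2\tau-t)S(t)$,
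\[
\cL(U_0,G)(2\tau)=\frac1\tau\int_0^\tau S(2\tau-t)\,(\mathrm{Id}-h_N\Pi_N)\,S(t)U_0\,dt .
\]
By Lemma \ref{loc}, $\Pi_N(\mathrm{Id}-h_N\Pi_N)=0$. As $2\tau-t\geq\tau$, estimate \eqref{decay} bounds the norm of the integrand by $e^{CN-cN^2\tau}\|U_0\|_1$. Since $N^2\tau=j^4$, this is the second bound.
\end{proof}

\section{Proof of Theorem \ref{red}}\label{S-proof}

\step{Step 1: The nonlinearity is quadratic.} Let $\tau\leq1$. Since $H^2\subset L^\infty$, there is $R\in(0,1]$, independent of $\tau$, such that $\|U\|_E\leq R$ implies $|a|\leq\eta/\rho_\star$. We claim that, for $U,\tilde U\in E_\tau$ of norm at most $R$,
\begin{equation}\label{quad}
\|F(U)-F(\tilde U)\|_{L^2(X^0)}\leq C\big(\|U\|_E+\|\tilde U\|_E\big)\|U-\tilde U\|_E .
\end{equation}
The norm $\|U\|_E$ controls $a$ in $L^\infty(L^\infty)$. It controls each $W$ in $L^\infty(H^1)\cap L^2(H^2)$, hence in $L^\infty(L^6)\cap L^2(L^\infty)$. H\"older's inequality gives
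\begin{align*}
\|a\,\partial^2W\|_{L^2(L^2)}&\leq C\|a\|_{L^\infty(L^\infty)}\|W\|_{L^2(H^2)},\\
\|W\partial W'\|_{L^2(L^2)}+\|WW'\|_{L^2(L^2)}&\leq C\|W\|_{L^2(L^\infty)}\|W'\|_{L^\infty(H^1)},\\
\|WW'W''\|_{L^2(L^2)}&\leq\|W\|_{L^\infty(L^6)}\|W'\|_{L^\infty(L^6)}\|W''\|_{L^\infty(L^6)}.
\end{align*}
So each $Q$ in \eqref{terms} comes from a bilinear or trilinear map from $E_\tau$ to $L^2(L^2)$ that is bounded uniformly in $\tau$. Moreover, $|g(a)|\leq C$ and $|g(a)-g(\tilde a)|\leq C\|U-\tilde U\|_E$. Writing
\[
g(a)Q(U)-g(\tilde a)Q(\tilde U)=g(a)\big(Q(U)-Q(\tilde U)\big)+\big(g(a)-g(\tilde a)\big)Q(\tilde U),
\]
we obtain \eqref{quad}.

\step{Step 2: Small solutions.} There is $\eps_0>0$ such that, if $\tau\leq1$ and $\|U_0\|_1+\|G\|_{L^2(X^0)}\leq\eps\leq\eps_0$, then \eqref{sys} has a solution $U\in E_\tau$ with $U(0)=U_0$, $|a|\leq\eta/\rho_\star$ and
\begin{equation}\label{cauchy}
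\|U\|_E\leq C\eps,\qquad\|U-\cL(U_0,G)\|_E\leq C\eps^2 .
\end{equation}
Indeed, take $2C_0\eps_0\leq R$ and consider the map $U\mapsto\cL(U_0,G)+\cL(0,F(U))$ on the closed ball of radius $2C_0\eps$ in $E_\tau$. By \eqref{maxreg}, the first term has norm at most $C_0\eps$. By \eqref{maxreg}, \eqref{quad} and $F(0)=0$, the second has norm at most $C\eps^2$ and Lipschitz constant at most $C\eps$. For $\eps_0$ small, the map is therefore a contraction of the ball, and its fixed point satisfies \eqref{cauchy}.

\step{Step 3: Iteration.} Fix constants $C,c$ for which \eqref{est} and \eqref{cauchy} hold, and set $\eps_j:=2e^{Cj^3-j^4}$. Since $(j+1)^4=j^4+O(j^3)$, we can choose $J\geq2$ such that $T_*:=\sum_{j\geq J}2j^{-2}\leq T$ and, for all $j\geq J$,
\begin{equation}\label{choice}
\eps_j\leq\eps_0\qquad\text{and}\qquad e^{Cj^3-(1+c)j^4}+C\eps_j^2\leq e^{-(j+1)^4}.
\end{equation}
Let $t_J:=0$ and $t_{j+1}:=t_j+2j^{-2}$, and assume that $\|U_0\|_1\leq e^{-J^4}$. Starting from $U(t_J):=U_0$, we construct $U$ and $G$ inductively so that
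\[
\|U(t_j)\|_1\leq e^{-j^4}\qquad\text{for all }j\geq J .
\]
Suppose that this bound holds for some $j$. On $(t_j,t_{j+1})$, let $G$ be the control that Lemma \ref{onestep} associates with $U(t_j)$, shifted in time. Then $\|U(t_j)\|_1+\|G\|_{L^2(X^1)}\leq\eps_j$, so Step 2 continues $U$ to $[t_j,t_{j+1}]$. By \eqref{est}, \eqref{cauchy} and \eqref{choice},
\[
\|U(t_{j+1})\|_1\leq e^{Cj^3-cj^4}e^{-j^4}+C\eps_j^2\leq e^{-(j+1)^4}.
\]

\step{Step 4: Conclusion.} On $[t_j,t_{j+1}]$ we have $\|U\|_E\leq C\eps_j$ and $\|G\|_{L^2(X^1)}\leq\eps_j$, and $\sum\eps_j<\infty$. In particular, $U(t)\to0$ in $X^1$ as $t\to T_*$. Extend $U$ and $G$ by zero to $[T_*,T]$. Then $U$ is continuous with values in $X^1$, so no jump appears in $\partial_tU$. Summing the bounds gives $U\in E_T$ and $G\in L^2(0,T;X^1)$. The pair $(U,G)$ solves \eqref{sys} on $(0,T)$, with $|a|\leq\eta/\rho_\star$ and $U(T)=0$. This proves Theorem \ref{red}, and with it Theorem \ref{main}. \qed

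\appendix
\section{Proof of Theorem \ref{force}}

If the first component of $G$ vanishes, \eqref{sys} preserves the condition $\int_\T a=0$. It is therefore enough to prove Lemma \ref{onestep} with such a control when the first component of $U_0$ has mean zero. Section \ref{S-proof} then applies unchanged.

Let $N:=j^3$ and $\tau:=j^{-2}$. Fix a smooth function $\vartheta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set $\theta(t):=\vartheta(t/\tau)$. Write $(b,w):=\Pi_NS(t)U_0$. Since $b$ has mean zero, $z:=\nabla\Delta^{-1}b$ is well defined, and
\[
\dv z=b,\qquad\Delta z=\nabla b,\qquad\partial_tz=-\nabla\Delta^{-1}\dv w .
\]
Hence $Y:=(\theta b,\ \theta w-\theta'z)$ satisfies $Y(0)=\Pi_NU_0$, $Y(\tau)=0$ and
\[
\partial_tY-AY=(0,f),\qquad f:=\theta'\big(w+\nabla\Delta^{-1}\dv w+(2\mu_\star+\nu_\star)\nabla b\big)-\theta''z .
\]
We have $\Pi_Nf=f$ and $f=0$ for $t\geq\tau$, and \eqref{decay} gives $\|f(t)\|_{H^1}\leq C\tau^{-2}\|U_0\|_1$. So $G:=(0,h_Nf)$ satisfies the first bound in \eqref{est}.

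Let $V:=\cL(U_0,G)$. By Lemma \ref{loc}, $\Pi_NG=(0,f)$, so $\Pi_NV=Y$ and $\Pi_NV(\tau)=0$. By \eqref{decay} and \eqref{maxreg},
\[
\|V(2\tau)\|_1=\|S(\tau)V(\tau)\|_1\leq Ce^{-cN^2\tau}\|V(\tau)\|_1\leq e^{Cj^3-cj^4}\|U_0\|_1 ,
\]
which is the second bound in \eqref{est}. \qed

\end{document}
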